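\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=80pt]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\FO}{\mathbb{F}O}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ox}{\otimes}
\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A Packing Proof of Strong $1$-Boundedness]{A Packing Proof of Strong $1$-Boundedness for Unimodular Free Orthogonal Quantum Groups}
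\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elzinga showed that the von Neumann algebra of the free orthogonal quantum group with symplectic parameter matrix is strongly $1$-bounded, following work of Brannan and Vergnioux for the identity matrix.
We give a short proof of both results, directly from the definition.
To each microstate we attach a subset of a fixed ball, in such a way that distant microstates receive disjoint subsets.
The volume of each subset is governed by a finite determinant, which we estimate by counting the noncrossing pairings fixed by a rotation.
No use is made of quantum Cayley trees, $L^2$-Betti numbers, or the rank theorem of Jung and Shlyakhtenko.
\end{abstract}

\maketitle

\section{Introduction}

The free orthogonal quantum groups $\FO(Q)$ of Van Daele and Wang \cite{W95,VDW96} are discrete quantum groups whose operator algebras resemble those of free groups in many respects.
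Up to isomorphism, the unimodular ones fall into two families, $\FO_n = \FO(I_n)$ and $\FO^J_{2N} = \FO(J_{2N})$, where $J_{2N}$ is the standard symplectic matrix.
Their von Neumann algebras are told apart from the free group factors by Jung's strong $1$-boundedness \cite{J07}.
This property was established by Brannan and Vergnioux \cite{BV18} for $\FO_n$ with $n\geq 3$, and by Elzinga \cite{E20} for $\FO^J_{2N}$ with $N\geq 2$.
Our purpose is to give an elementary proof of Elzinga's theorem, which covers the other family at no extra cost.

\begin{thm*}[See Theorem \ref{thm:main}]
The von Neumann algebras $\LL\FO^J_{2N}$, $N\geq 1$, and $\LL\FO_n$, $n\geq 2$, are strongly $1$-bounded.
\end{thm*}

\noindent
As in \cite{E20}, this has the following consequence.

\begin{cor*}[See Corollary \ref{cor:main}]
If $Q$ has size at least $3$ and $\FO(Q)$ is unimodular, then every finite self-adjoint generating tuple of $\LL\FO(Q)$ has modified free entropy dimension at most $1$, and $\LL\FO(Q)$ is not an interpolated free group factor.
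\end{cor*}

The proofs in \cite{BV18,E20} rest on three substantial results.
The first is the rank theorem of Jung \cite{J16} and Shlyakhtenko \cite{S16}, which gives $1$-boundedness when the free derivative of the defining relations has corank one and is of determinant class.
The second is the vanishing of the first $L^2$-Betti number \cite{Ve12,B13}, which supplies the corank.
The third is the spectral analysis of the edge-reversing operator on the quantum Cayley tree \cite{Ve05,Ve12,BV18}, which supplies the determinant condition.

Later work has shortened parts of this route.
Hayes, Jekel, and Kunnawalkam Elayavalli \cite{HJK21} streamlined Jung's argument, which iterates covering estimates over a sequence of scales.
(Shlyakhtenko's argument depends instead on the inequality $\chi\leq\chi^*$ of \cite{BCG03}.)
One can also pass from $\FO_{2N}$ to $\FO^J_{2N}$ through a common subfactor of index two, by the permanence theorem of Brannan, Elzinga, Harris, and Yamashita \cite{BEHY22}.
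That deduction still needs \cite{BV18}, and with it all three results above.

We replace these results by two observations.
A microstate is essentially a unitary matrix $w$ lying close to a certain real subspace $E$.
Let $P$ be the orthogonal projection onto $E$.
The first observation is that the sets $\{P(wb) \mid 1\leq b\leq 7\}$ belonging to distant microstates stay apart, because of the identity
\begin{align*}
w^*(w-w') + (w-w')^*w = (w-w')^*(w-w')
\end{align*}
for unitaries $w,w'$.
A single comparison of volumes then bounds the number of separated microstates in terms of a determinant.
The second observation is that the logarithm of this determinant is controlled by a power series whose coefficients count, in the limit, the noncrossing pairings invariant under rotation by two steps.
There are at most two of these, and the series sums to $\log(1-r^2)+r^2/2$.
Besides the definitions, the proof uses only Banica's basis of fixed vectors, the finiteness of the free entropy of a semicircular element, and the asymptotic norm of a GUE matrix.

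Several of the ideas are borrowed.
That a determinant of the linearised relations controls $1$-boundedness is the insight of \cite{J16,S16}, and writing this linearisation as $1$ plus a unitary comes from \cite{BV18}.
Quaternionic generators for $\FO^J_{2N}$, and the use of the fundamental character as the element of finite free entropy, come from \cite{E20}.
Kyed, Raum, Vaes, and Valvekens \cite{KRVV17}, building on \cite{PSV18}, computed spectral measures in tube algebras from traces of rotations on fixed vectors, and Lemma \ref{lem:moments} is a matrix version of their computation.
Lemma \ref{lem:packing} is modelled on the use of normal cones in the classical Steiner formula for convex bodies.
We have not seen it applied to microstates before.

Section \ref{sec:prelim} collects the definitions.
Section \ref{sec:det} fixes generators and proves the determinant estimate.
Section \ref{sec:packing} contains the packing lemma, which does not involve quantum groups.
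The two are combined in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We write $M_d$ for the complex $d\times d$ matrices and $M_d^{\sa}$ for the self-adjoint ones.
The usual trace is $\Tr$, the normalised trace is $\tr$, and the operator norm is $\|\cdot\|$.
We regard $M_d$ as a complex Hilbert space with inner product $\tr(x^*y)$ and norm $\|\cdot\|_2$, and also as a real Hilbert space with inner product $\langle x,y\rangle = \re\tr(x^*y)$.
For tuples, $\|x\|_2^2 = \sum_\alpha\|x_\alpha\|_2^2$.

If $z = (z_{ij})$ is an $n\times n$ matrix over a $*$-algebra, put
\begin{align*}
(z^t)_{ij} = z_{ji}, \qquad (\ol{z})_{ij} = z_{ij}^*, \qquad\text{so that}\quad \ol{z} = (z^*)^t .
\end{align*}
On $M_{nk} = M_n(M_k)$ these symbols always refer to the $n\times n$ block structure, and both operations preserve $\|\cdot\|_2$.
The rule $(yz)^t = z^ty^t$ holds when one of the factors has scalar entries.

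\subsection{Free Orthogonal Quantum Groups}

Let $n\geq 2$, and let $Q\in\mathrm{GL}_n(\C)$ satisfy $Q\ol{Q}\in\C I_n$.
The algebra $C^*\FO(Q)$ is the universal unital C$^*$-algebra generated by the entries of an $n\times n$ matrix $u$ subject to
\begin{align}
u^*u = uu^* = 1, \qquad u = Q\ol{u}Q^{-1} . \label{eq:relations}
\end{align}
It carries the coproduct $u_{ij}\mapsto\sum_l u_{il}\ox u_{lj}$ and a Haar state $h$.
The von Neumann algebra it generates in the GNS representation of $h$ is $\LL\FO(Q)$.
One calls $\FO(Q)$ \emph{unimodular} when $h$ is a trace.
Up to isomorphism, this happens exactly for
\begin{align*}
Q = I_n \qquad\text{and}\qquad Q = J_{2N} = \begin{pmatrix} 0 & I_N \\ -I_N & 0\end{pmatrix} \quad (n = 2N),
\end{align*}
see \cite[Section 9.1]{B17}.
From now on $Q$ is one of these two matrices.
Thus $Q$ is real and
\begin{align*}
Q^t = Q^{-1} = \kappa Q \qquad\text{for a sign } \kappa = \pm 1 .
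\end{align*}

\subsection{Corepresentations}

For $m\geq 1$, index the standard basis $(e_i)$ of $(\C^n)^{\ox m}$ by $i\in[n]^m$, where $[n] = \{1,\dots,n\}$.
The matrix $p_m$ with entries
\begin{align*}
(p_m)_{i,j} = h(u_{i_1j_1}u_{i_2j_2}\cdots u_{i_mj_m})
\end{align*}
is the orthogonal projection onto the fixed vectors of the corepresentation $u^{\ox m}$.
Let $NC_2(m)$ be the set of noncrossing pairings of $\{1,\dots,m\}$, which is empty for odd $m$.
The following standard description of the fixed vectors is all the representation theory we need.

\begin{thm}[Banica \cite{B96}, see also {\cite[Section 3]{BK16}}]\label{thm:banica}
The range of $p_m$ has the linear basis
\begin{align*}
\xi_\pi = \sum_{i\in[n]^m}\Bigl(\prod_{\{a<b\}\in\pi} Q_{i_ai_b}\Bigr)e_i , \qquad \pi\in NC_2(m).
\end{align*}
\end{thm}

In particular, the $m$-th moment of the character $\sum_i u_{ii}$ is $\Tr p_m = |NC_2(m)|$, which is the $m$-th moment of a standard semicircular element.

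\subsection{Free Probability}

Let $X = (X_1,\dots,X_q)$ be a self-adjoint tuple in a von Neumann algebra with a faithful normal tracial state.
The microstate space $\Gamma_R(X;\ell,k,\gamma)$ consists of the tuples $x\in(M_k^{\sa})^q$ with all $\|x_\alpha\|\leq R$ whose moments of degree at most $\ell$, taken with respect to $\tr$, differ from those of $X$ by less than $\gamma$.
For a second tuple $Y$, the set $\Gamma_R(X:Y;\ell,k,\gamma)$ is the projection of $\Gamma_R(X,Y;\ell,k,\gamma)$ onto the first $q$ coordinates.
Voiculescu \cite{V2,V3} defines
\begin{align}
\chi(X:Y) = \sup_{R>0}\,\inf_{\ell,\gamma}\,\limsup_{k\to\infty}\Bigl[k^{-2}\log\lambda\bigl(\Gamma_R(X:Y;\ell,k,\gamma)\bigr) + \frac{q}{2}\log k\Bigr], \label{eq:chi}
\end{align}
where $\lambda$ is Lebesgue measure for the Euclidean norm $\sqrt{k}\,\|\cdot\|_2$.
Omitting $Y$ gives $\chi(X)$.
A semicircular element of nonzero variance has finite free entropy \cite[Proposition 4.5]{V2}.

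We use the same form of Jung's definition as \cite{BV18,E20}.

\begin{dfn}[{\cite[Corollary 1.4 and Definition 3.3]{J07}}]\label{dfn:s1b}
Let $S = (S_1,\dots,S_q)$ be a free standard semicircular family, free from $X$.
The tuple $X$ is \emph{$1$-bounded} if
\begin{align*}
\limsup_{\vep\to 0}\bigl[\chi(X+\vep S:S) + (q-1)|\log\vep|\bigr] < \infty .
\end{align*}
A tracial von Neumann algebra is \emph{strongly $1$-bounded} if it is generated by a $1$-bounded tuple $X$ with $\chi(X_\alpha) > -\infty$ for some $\alpha$.
\end{dfn}

\section{Generators, Relations, and Determinants}\label{sec:det}

\subsection{Generators}\label{ssec:gen}

The formula $\sigma(z) = Q\ol{z}Q^{-1}$ defines a conjugate-linear involution on the $n\times n$ matrices over any $*$-algebra.
On $M_n$ it is antiunitary and fixes the identity.
Hence $M_n$ has an orthonormal basis $f_1 = I_n, f_2,\dots,f_{n^2}$ consisting of $\sigma$-fixed matrices.
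An element $\sum_\alpha f_\alpha\ox x_\alpha$ is then $\sigma$-fixed exactly when every $x_\alpha$ is self-adjoint.
By \eqref{eq:relations} we may write
\begin{align*}
u = \sum_{\alpha=1}^{n^2} f_\alpha\ox X_\alpha ,
\end{align*}
where $X = (X_1,\dots,X_{n^2})$ is a self-adjoint tuple generating $\LL\FO(Q)$.
Its first member $X_1 = n^{-1}\sum_i u_{ii}$ is semicircular of variance $n^{-2}$, so $\chi(X_1) > -\infty$.

On the matrix side, let $E_k\subset M_{nk}$ be the real subspace fixed by $\sigma$.
It has real dimension $n^2k^2$, and the orthogonal projection onto it is $P = (1+\sigma)/2$.
We identify $(M_k^{\sa})^{n^2}$ with $E_k$ through the $\|\cdot\|_2$-isometry $x\mapsto\sum_\alpha f_\alpha\ox x_\alpha$.
A microstate for $X$ thus becomes a single matrix in $E_k$ whose blocks approximate the $u_{ij}$ in moments.

\subsection{Relations}

For a unitary $w\in M_{nk}$, consider the real-linear map
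\begin{align*}
T_w\colon M_{nk}^{\sa}\to E_k, \qquad T_w(a) = P(wa).
\end{align*}
Its adjoint is $x\mapsto(w^*x+x^*w)/2$, so $T_w$ encodes the linearisation of the relation $u^*u = 1$.
Put $\tilde w = Q^{-1}wQ$, and define a unitary operator on the complex Hilbert space $M_{nk}$ by
\begin{align*}
\Theta_w(y) = \kappa\, w\,y^t\,\tilde w .
\end{align*}

\begin{lem}\label{lem:singular}
The maps $2T_w$ and $1+\Theta_w$ have the same $n^2k^2$ singular values.
\end{lem}

\begin{proof}
For self-adjoint $a$ we have $2T_w(a) = wa + Q(aw^*)^tQ^{-1}$.
The right hand side defines a complex-linear operator $L$ on $M_{nk}$.
Real orthonormal bases of $M_{nk}^{\sa}$ and of $E_k$ are complex orthonormal bases of $M_{nk}$, and with respect to them $2T_w$ and $L$ have the same matrix.
Moreover,
\begin{align*}
\kappa\,L(y^tQ^{-1}w)\,Q = \kappa\bigl(wy^tQ^{-1}w + Q^2yQ^{-1}\bigr)Q = \Theta_w(y) + y .
\end{align*}
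So $1+\Theta_w$ is obtained by composing $L$ with a unitary operator on each side.
\end{proof}

\begin{lem}\label{lem:moments}
Let $w$ run through a sequence of unitaries in $M_{nk}$, with $k$ allowed to vary, whose blocks $w_{ij}$ converge in joint moments to the $u_{ij}$.
Then for every $m\geq 1$,
\begin{align*}
k^{-2}\Tr(\Theta_w^m) \longrightarrow c_m =
\begin{cases} 0 & \text{if $m$ is odd,} \\ 1 & \text{if $m=2$,} \\ 2 & \text{if $m\geq 4$ is even.}\end{cases}
\end{align*}
\end{lem}

\begin{proof}
In terms of blocks, $\Theta_w(y)_{ij} = \kappa\sum_{i',j'} w_{ij'}\,y_{i'j'}\,\tilde w_{i'j}$.
Since the operator $y\mapsto AyB$ on $M_k$ has trace $k^2\tr(A)\tr(B)$, we obtain
\begin{align*}
k^{-2}\Tr(\Theta_w^m) = \kappa^m\sum_{i,j\in[n]^m}\tr(w_{i_1j_2}w_{i_2j_3}\cdots w_{i_mj_1})\,\tr(\tilde w_{i_1j_m}\cdots\tilde w_{i_3j_2}\tilde w_{i_2j_1}) .
\end{align*}
Write $p = p_m$ and $\rho i = (i_2,\dots,i_m,i_1)$, and let $\rho$ also denote the operator $e_i\mapsto e_{\rho i}$.
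The first factor in the sum tends to $p_{i,\rho j} = (p\rho)_{i,j}$.
As $Q^{-1}uQ = \ol{u}$, the second tends to
\begin{align*}
h\bigl((u_{i_2j_1}u_{i_3j_2}\cdots u_{i_1j_m})^*\bigr) = \ol{p_{\rho i,j}} = p_{j,\rho i} = (p\rho)_{j,i} .
\end{align*}
The limit is therefore $\kappa^m\Tr(p\rho p\rho)$.
For odd $m$ this vanishes, because $p = 0$.

Let $m$ be even.
Shifting a pairing $\pi$ by one step modulo $m$ reverses the order of exactly one pair, so $Q^t = \kappa Q$ gives $\rho\xi_\pi = \kappa\xi_{\pi-1}$.
Hence the unitary $\rho$ preserves the range of $p$, and the limit is the trace of $\rho^2$ on that range.
Since $\rho^2$ permutes the basis of Theorem \ref{thm:banica}, this trace is the number of $\pi\in NC_2(m)$ with $\pi - 2 = \pi$.
Every noncrossing pairing contains a pair of neighbours, and an invariant one must consist of the even translates of that pair.
This leaves
\begin{align*}
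\{\{1,2\},\{3,4\},\dots,\{m-1,m\}\} \qquad\text{and}\qquad \{\{2,3\},\{4,5\},\dots,\{m,1\}\},
\end{align*}
which coincide only when $m=2$.
\end{proof}

\subsection{Determinants}

As usual $|T_w| = (T_w^*T_w)^{1/2}$, an operator on the real space $M_{nk}^{\sa}$.

\begin{prop}\label{prop:det}
Let $R>0$ and $0<\vep<1$.
There are $\ell$ and $\gamma$ such that, for every $k$ and every $x\in\Gamma_R(X;\ell,k,\gamma)\subset E_k$, some unitary $w\in M_{nk}$ satisfies $\|w-x\|_2\leq\vep^2$ and
\begin{align}
\det(|T_w|+\vep) \geq 2^{-n^2k^2}\vep^{k^2} . \label{eq:det}
\end{align}
\end{prop}

\begin{proof}
Otherwise there is a sequence of counterexamples $x$, bounded in operator norm, whose blocks converge in $*$-moments to the $u_{ij}$.
Write $x = w|x|$ with $w$ unitary.
Since $u$ is unitary,
\begin{align*}
\|w-x\|_2 = \bigl\|1-|x|\bigr\|_2 \leq \|1-x^*x\|_2 \longrightarrow 0 .
\end{align*}
Together with the norm bound, this shows that Lemma \ref{lem:moments} applies to the sequence $w$.

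Put $r = 1-\vep$.
As $|k^{-2}\Tr(\Theta_w^m)|\leq n^2$, dominated convergence gives
\begin{align*}
k^{-2}\log|\det(1+r\Theta_w)| &= -\re\sum_{m\geq 1}\frac{(-r)^m}{m}\,k^{-2}\Tr(\Theta_w^m) \\
&\longrightarrow -\sum_{m\geq 1}\frac{(-r)^m}{m}\,c_m = \log(1-r^2) + \frac{r^2}{2} > \log\vep .
\end{align*}
Every eigenvalue $\zeta$ of the unitary $\Theta_w$ satisfies $|1+r\zeta|\leq|1+\zeta|+\vep$.
So by Lemma \ref{lem:singular} we eventually have
\begin{align*}
\det(|T_w|+\vep) = \prod_\zeta\Bigl(\frac{|1+\zeta|}{2}+\vep\Bigr) \geq 2^{-n^2k^2}|\det(1+r\Theta_w)| \geq 2^{-n^2k^2}\vep^{k^2},
\end{align*}
as well as $\|w-x\|_2\leq\vep^2$.
This is a contradiction.
\end{proof}

\section{Packing Unitaries Near a Subspace}\label{sec:packing}

In this section $E\subset M_d$ is any real subspace of real dimension $d^2$, and $P$ is the orthogonal projection onto it.
For a unitary $w$, define $T_w\colon M_d^{\sa}\to E$ by $T_w(a) = P(wa)$ as before.
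Volumes in $M_d^{\sa}$ and in $E$ are normalised so that the unit ball of $\|\cdot\|_2$ has volume $1$.

Consider the set
\begin{align*}
\Omega = \{a\in M_d^{\sa} \mid \|a\|_2\leq 1,\ \|a\|\leq 3\} .
\end{align*}
If $G$ is a $d\times d$ GUE matrix, then $G/\|G\|_2$ is uniformly distributed on the unit sphere of $M_d^{\sa}$, and $\|G\|/\|G\|_2\to 2$ in probability as $d\to\infty$ \cite[Chapter 2]{AGZ10}.
Hence there is a $d_0$ such that $\vol(\Omega)\geq 1/2$ for all $d\geq d_0$.

\begin{lem}\label{lem:packing}
Let $d\geq d_0$ and $0<\vep<1$.
Let $\WW\subset M_d$ be a finite set of unitaries such that $\|w-Pw\|_2\leq\vep^2$ for all $w\in\WW$, and $\|w-w'\|_2\geq 6\vep$ for all distinct $w,w'\in\WW$.
Then
\begin{align*}
\sum_{w\in\WW}\det(|T_w|+\vep) \leq 2\cdot 6^{d^2} .
\end{align*}
\end{lem}

\begin{proof}
Since $M_d^{\sa}$ and $E$ have the same dimension, $T_w = V_w|T_w|$ for a linear isometry $V_w$ of $M_d^{\sa}$ onto $E$.
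Define
\begin{align*}
C_w = \bigl\{P\bigl(w(4+a)\bigr) + \vep V_w(a) \bigm| a\in\Omega\bigr\} = 4Pw + V_w(|T_w|+\vep)\Omega \subset E .
\end{align*}
The second description shows that $\vol(C_w)\geq\frac12\det(|T_w|+\vep)$.
The first shows that each point of $C_w$ is within $\vep$ of $P(wb)$ for some self-adjoint $b$ with
\begin{align}
b\geq 1, \qquad \|b\|_2\leq 5 . \label{eq:b}
\end{align}
In particular all $C_w$ lie in the ball of radius $6$ in $E$, whose volume is $6^{d^2}$.
It remains to show that they are pairwise disjoint.

Suppose that $C_w$ meets $C_{w'}$, where $w\neq w'$.
Then there are $b,b'$ as in \eqref{eq:b} such that $y = wb-w'b'$ satisfies $\|Py\|_2\leq 2\vep$ and $\|y\|_2\leq 10$.
Put $v = w-w'$.
Unitarity gives $w^*v+v^*w = v^*v$, whence
\begin{align*}
\langle wb,v\rangle = \tfrac12\tr(b\,v^*v) \geq \tfrac12\|v\|_2^2 .
\end{align*}
By symmetry $\langle w'b',-v\rangle\geq\frac12\|v\|_2^2$.
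Adding the two inequalities, and then using $\|v-Pv\|_2\leq 2\vep^2$ and $\vep\leq\|v\|_2/6$, we find
\begin{align*}
\|v\|_2^2 \leq \langle y,v\rangle = \langle Py,v\rangle + \langle y,v-Pv\rangle \leq 2\vep\|v\|_2 + 20\vep^2 \leq \tfrac89\|v\|_2^2 .
\end{align*}
This is impossible, as $v\neq 0$.
\end{proof}

\section{Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $n\geq 2$, and let $Q = I_n$, or $Q = J_{2N}$ with $n = 2N$.
The generators $X$ of Section \ref{ssec:gen} satisfy
\begin{align}
\chi(X+\vep S:S) + (n^2-1)|\log\vep| \leq 6n^2 \qquad\text{for all } 0<\vep<1 , \label{eq:main}
\end{align}
and $\LL\FO(Q)$ is strongly $1$-bounded.
\end{thm}

\begin{proof}
Fix $R>0$ and $0<\vep<1$.
Take $\ell\geq 2$ and $\gamma$ from Proposition \ref{prop:det}, applied with the cutoff $2R$, and let $nk\geq d_0$.
Among the unitaries $w\in M_{nk}$ that lie within $\vep^2$ of $E_k$ and satisfy \eqref{eq:det}, choose a maximal set $\WW$ with mutual distances at least $6\vep$.
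It is finite by compactness of the unitary group, and Lemma \ref{lem:packing} gives
\begin{align}
|\WW| \leq 2\cdot 12^{n^2k^2}\vep^{-k^2} . \label{eq:count}
\end{align}
By Proposition \ref{prop:det} and maximality, every $x\in\Gamma_{2R}(X;\ell,k,\gamma)$ lies within $\vep^2+6\vep\leq 7\vep$ of some $w\in\WW$.
As $x\in E_k$, it also lies within $7\vep$ of $Pw$.

Choose $\gamma'>0$, independent of $k$, so small that every $(y,s)\in\Gamma_R(X+\vep S,S;\ell,k,\gamma')$ satisfies
\begin{align*}
y-\vep s\in\Gamma_{2R}(X;\ell,k,\gamma) \qquad\text{and}\qquad \|s\|_2\leq 2n .
\end{align*}
This is possible because the moments of $y-\vep s$ are fixed linear combinations of moments of $(y,s)$ of the same degree, and $S$ has $n^2$ members of variance one.
Then $\Gamma_R(X+\vep S:S;\ell,k,\gamma')$ is covered by the $\|\cdot\|_2$-balls in $E_k$ with centres $Pw$, $w\in\WW$, and radius $(7+2n)\vep\leq 6n\vep$.

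A Euclidean ball of radius $t$ in dimension $D$ has Lebesgue measure at most $(2\pi e\,t^2/D)^{D/2}$.
Taking $D = n^2k^2$ and $t = 6n\vep\sqrt{k}$, and using \eqref{eq:count}, we obtain
\begin{align*}
\lambda\bigl(\Gamma_R(X+\vep S:S;\ell,k,\gamma')\bigr) \leq 2\cdot 12^{n^2k^2}\vep^{-k^2}\Bigl(\frac{72\pi e\,\vep^2}{k}\Bigr)^{n^2k^2/2} .
\end{align*}
The right hand side does not depend on $R$, so \eqref{eq:chi} yields
\begin{align*}
\chi(X+\vep S:S) \leq (n^2-1)\log\vep + n^2\log\bigl(12\sqrt{72\pi e}\bigr) .
\end{align*}
Since $12\sqrt{72\pi e} < 300 < e^6$, this proves \eqref{eq:main}.
Thus $X$ is a $1$-bounded generating tuple, and we saw in Section \ref{ssec:gen} that $\chi(X_1) > -\infty$.
\end{proof}

\begin{rmk}
Strong $1$-boundedness is meant here in Jung's microstates sense, as in the main theorem of \cite{E20}.
A remark in that paper records an analogue for non-microstates free entropy, which a packing argument does not address.
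\end{rmk}

\begin{cor}\label{cor:main}
Let $n\geq 3$, and let $Q\in\mathrm{GL}_n(\C)$ be any matrix with $Q\ol{Q}\in\C I_n$ for which $\FO(Q)$ is unimodular.
Then every finite self-adjoint generating tuple of $\LL\FO(Q)$ has modified free entropy dimension at most $1$, and $\LL\FO(Q)$ is not isomorphic to an interpolated free group factor.
\end{cor}

\begin{proof}
Up to isomorphism $Q$ is $I_n$ or $J_n$, so Theorem \ref{thm:main} applies.
The algebra is a II$_1$ factor \cite{VV07}, so $h$ is its only tracial state.
Both conclusions hold for every strongly $1$-bounded II$_1$ factor, by \cite[Theorem 3.2 and Corollary 3.8]{J07}.
\end{proof}

\end{document}
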